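\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\title[Scaling asymptotics by weak limits]{A short proof of the $C^\infty$ scaling asymptotics for the spectral projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canzani and Hanin proved that, near a non self-focal point of a compact $n$-dimensional Riemannian manifold, the remainder in the two-point Weyl law is $o(\la^{n-1})$, with a loss of one power of $\la$ per derivative. We give a short proof of this theorem and of the Bessel scaling limit that follows from it. The proof consists of taking two weak limits. Its inputs are the Hadamard parametrix and the wave front set of the wave kernel.
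\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed smooth Riemannian manifold of dimension $n\ge2$, and $P$ is the square root of its non-negative Laplacian. Fix an orthonormal basis of $L^2(M)$ made of real functions $\varphi_j$ with $P\varphi_j=\la_j\varphi_j$. A function of $P$ then has the kernel
\[
f(P)(x,y)=\sum_j f(\la_j)\varphi_j(x)\varphi_j(y).
\]
The indicator of an interval $I$ gives the spectral projector $E_I$, and we abbreviate $E_{[0,\la]}$ to $E_\la$. For $d_g(x,y)<\inj(M,g)$, the remainder $R$ in the pointwise Weyl law is defined by
\begin{equation}\label{E:Weyl}
E_\la(x,y)=\frac1{(2\pi)^n}\int_{|\xi|_{g_y}<\la}e^{i\ip{\exp_y^{-1}(x)}{\xi}}\frac{d\xi}{\sqrt{|g_y|}}+R(x,y,\la).
\end{equation}
The general bound near the diagonal is $R=O(\la^{n-1})$, which goes back to H\"ormander \cite{Hor68} and is attained on the round sphere. It improves when few geodesics return to their starting point.

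\begin{definition}
For $x,y\in M$, let $\cL_{x,y}$ be the set of $\omega\in S_x^*M$ such that $\exp_x(t\omega)=y$ for some $t>0$. We call $x$ \emph{non self-focal} when $\cL_{x,x}$ is a null set in $S_x^*M$.
\end{definition}

The purpose of this article is to give a short proof of the two theorems of Canzani and Hanin in \cite{CH18}. The first identifies the local limit of the covariance of monochromatic random waves as
\[
B(u)=\frac1{(2\pi)^n}\int_{S^{n-1}}e^{i\ip u\omega}\,d\omega,\qquad u\in\R^n .
\]

\begin{theorem}\label{T:Scaling}
Let $x_0$ be non self-focal, identify $T_{x_0}M$ isometrically with $\R^n$, and let $0\le r_\la=o(\la)$. For all multi-indices $\alpha,\beta$, as $\la\to\infty$,
\[
\sup_{|u|,|v|\le r_\la}\Big|\partial_u^\alpha\partial_v^\beta\Big(\la^{1-n}E_{(\la,\la+1]}\big(\exp_{x_0}\tfrac u\la,\exp_{x_0}\tfrac v\la\big)-B(u-v)\Big)\Big|\longrightarrow0 .
\]
\end{theorem}

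Theorem \ref{T:Scaling} is a consequence of the main result, the remainder estimate. We state it for compact sets of pairs of points, since this costs only a few more lines.

\begin{theorem}\label{T:Main}
Let $Z\subset\{d_g<\inj(M,g)\}$ be a compact subset of $M\times M$ such that $\cL_{x,x}$, $\cL_{y,y}$ and $\cL_{x,y}$ are null for every $(x,y)\in Z$. Given $k,\ell\ge0$ and $\ep>0$, there are a neighborhood $\mathcal V$ of $Z$ and a number $\Lambda$ such that
\begin{equation}\label{E:Main}
\sup_{(x,y)\in\mathcal V}|\nabla_x^k\nabla_y^\ell R(x,y,\la)|\le\ep\la^{n-1+k+\ell}\qquad\text{for }\la>\Lambda .
\end{equation}
In particular, every non self-focal point $x_0$ has a neighborhood $\mathcal U=\mathcal U(\ep,k,\ell)$ such that \eqref{E:Main} holds on $\mathcal U\times\mathcal U$. If $\mathcal U_\la\ni x_0$ are sets whose diameters tend to $0$, then
\[
\|R(x,y,\la)\|_{C_x^k(\mathcal U_\la)\times C_y^\ell(\mathcal U_\la)}=o(\la^{n-1+k+\ell}).
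\]
\end{theorem}

\begin{remark}
Let $K$ be the set of non self-focal points. The case $Z=\{(x_0,x_0)\}$ with $x_0\in K$ is the estimate proved in \cite[\S2]{CH18}. Taking for $Z$ the diagonal of a compact set $S\subset K$ makes the estimate uniform over $S$. Taking $Z=S\times S$ gives \cite[Remark 3]{CH18}, without the restriction $k=\ell$ imposed there. At pairs with $x\ne y$ the proof bounds $E_\la$ itself, and that bound needs no condition on $d_g(x,y)$.
\end{remark}

\begin{remark}
The wording of \cite[Theorem 2]{CH18} asks for one set of constants on a neighborhood of all of $K$. It must be read locally, as it is in the proof given there. Indeed, $R$ is defined only near the diagonal, and the constants need not be uniform on $K$ when $K$ is not closed.

For example, let $p$ be a pole of a spheroid that is not round. In a separated basis, only $O(\la)$ eigenfunctions with $\la_j\le\la$ are non-zero at $p$, while $E_\la(p,p)\sim\la^2/4\pi$. The jumps of $E_\la(p,p)$ therefore force $R(p,p,\la)\neq o(\la)$. Now suppose that a point $x$ other than a pole is self-focal. By analyticity every geodesic from $x$ returns to $x$ \cite[\S5]{SZ}, and by Clairaut's relation the one tangent to the parallel through $x$ is closed. This happens for only countably many parallels, because the rotation number is a non-constant analytic function of the parallel. Thus $p\in\overline K$, and a bound uniform on $K$ would extend to $p$ by continuity, which is impossible.
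\end{remark}

For $x=y$ and no derivatives, Theorem \ref{T:Main} is due to Safarov \cite{Saf} and to Sogge--Zelditch \cite{SZ}. Safarov also treated pairs away from the diagonal. The region between the two, still without derivatives, was covered in \cite{CH15}. The proof in \cite{CH18} builds on \cite{CH15,SZ}. It uses a half-wave parametrix with its subleading term, a pseudodifferential partition of unity adapted to the loops, subprincipal symbols and commutators, two Tauberian theorems, and the on-diagonal theorem. Canzani--Galkowski \cite{CG} recover the result from their quantitative theory of geodesic beams. Keeler \cite{Kee} obtains a logarithmic gain when there are no conjugate points.

The proof below assumes none of these results, and it gives no rate. It rests on two observations.
\begin{enumerate}
\item At the scale of the wavelength, the contribution of any bounded set of times away from $0$ converges to the Fourier transform of an $L^2$ function on the unit sphere. This function is carried by the looping directions, so it is zero.
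\item It follows that the local spectral measures, translated by $\la$ and divided by $\la^{n-1}$, can only converge to multiples of Lebesgue measure. The error made in smoothing $E_\la$ is the integral of an \emph{odd} function against these measures, so it tends to zero.
\end{enumerate}
The first observation replaces the pseudodifferential cutoffs and the second replaces the Tauberian theorems. Derivatives are then recovered from the Arzel\`a--Ascoli theorem.

Several ingredients are borrowed. Smoothing in $\la$ and bounding spectral clusters by positivity are classical \cite{Hor68}, and we use the Hadamard parametrix as in \cite{Ber,Kee}. Polarization appears in \cite{CH15,CH18}. The first observation is a limiting form of the cutoff argument of \cite{Ivr,SZ}, and is close in spirit to Galkowski's theorem on defect measures \cite{Gal}. Limits of eigenfunctions at the wavelength scale are studied in \cite{Ing}, and Fourier transforms of $L^2$ densities on hypersurfaces in \cite{AH}. Passing to limits of translates is a familiar device in Wiener's Tauberian theory.

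\section{Proof of Theorem \ref{T:Main}}

Fix $(x_0,y_0)$, and use normal coordinates at $x_0$ for $x$ and at $y_0$ for $y$. Let $G_\la(x,y)$, $\la\ge1$, be smooth functions on a fixed neighborhood of $(x_0,y_0)$. For a positive weight $w=w(x,y,\la)$, we write
\[
G_\la=\cO(w)\qquad\text{if}\qquad|\partial_{x,y}^\gamma G_\la|\le C_\gamma\la^{|\gamma|}w\quad\text{for every }\gamma .
\]
Such bounds can be multiplied, by the Leibniz rule. We call $G_\la$ \emph{negligible} at $(x_0,y_0)$ if, for every $\gamma$,
\begin{equation}\label{E:negl}
\la^{1-n-|\gamma|}\,\partial_{x,y}^\gamma G_\la(x,y)\to0\qquad\text{as }(x,y,\la)\to(x_0,y_0,\infty).
\end{equation}
By compactness of $Z$, Theorem \ref{T:Main} amounts to saying that $R$ is negligible at each point of $Z$. We test \eqref{E:negl} along sequences $\la\to\infty$, $x_\la\to x_0$, $y_\la\to y_0$, and we may pass to subsequences. The next lemma, a soft form of the Landau--Kolmogorov inequality, disposes of the derivatives.

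\begin{lemma}\label{L:Deriv}
If $G_\la=\cO(\la^{n-1})$ and \eqref{E:negl} holds for $\gamma=0$, then $G_\la$ is negligible.
\end{lemma}

\begin{proof}
On $|u|,|v|\le1$, the functions $\la^{1-n}G_\la(x_\la+u/\la,\,y_\la+v/\la)$ are bounded in every $C^k$ norm and tend to $0$ pointwise. By Arzel\`a--Ascoli, all their derivatives tend to $0$. Evaluate at $u=v=0$.
\end{proof}

Let $z=z(x,y)\in\R^n$ be the components of $\exp_y^{-1}(x)$ in a smooth orthonormal frame that agrees with the coordinate frame at $y_0$. Thus $|z|=d_g(x,y)$. When $x_0=y_0$, Taylor's formula gives
\begin{equation}\label{E:z}
z=A(x,y)(x-y),\qquad A\text{ a smooth matrix},\quad A(x_0,x_0)=\mathrm{Id}.
\end{equation}
The Euclidean counterpart of $f(P)$ is
\[
[f](z)=\frac1{(2\pi)^n}\int_{\R^n}e^{i\ip z\xi}f(|\xi|)\,d\xi=\int_0^\infty f(\mu)\,e'_\mu(z)\,d\mu,\qquad e'_\mu(z):=\mu^{n-1}B(\mu z).
\]
The main term in \eqref{E:Weyl} is $e_\la(z):=[\one_{[0,\la]}](z)=\la^ne_1(\la z)$. The Bessel function $e_1(u)=(2\pi|u|)^{-n/2}J_{n/2}(|u|)$ and each of its derivatives are $O((1+|u|)^{-(n+1)/2})$. Since $n\geq 2$,
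\begin{equation}\label{E:Bessel}
e_\la(z)=\cO\big(\la^n(1+\la|z|)^{-3/2}\big).
\end{equation}

Our convention is $\hat f(t)=\int e^{-its}f(s)\,ds$. Let $\delta>0$ be small. Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\supp\hat\rho\subset(-\delta,\delta)$, and put
\[
f_\la(s)=\int_{s-\la}^{s+\la}\rho,\qquad H(s)=\one_{(-\infty,0]}(s)-\int_s^\infty\rho .
\]
The function $f_\la$ is even, and $\hat f_\la(t)=2\hat\rho(t)\sin(\la t)/t$. Hence
\begin{equation}\label{E:cos}
f_\la(P)=\frac1{2\pi}\int_{-\delta}^{\delta}\hat f_\la(t)\cos(tP)\,dt .
\end{equation}
The function $H$ is bounded and rapidly decreasing. Away from $s=0$ it is continuous and odd, so $\int H=0$. Moreover,
\begin{equation}\label{E:H}
\one_{[0,\la]}(s)-f_\la(s)=H(s-\la)-H(s+\la)\qquad\text{for }s\ge0 .
\end{equation}
We compare the smoothed projector $f_\la(P)$ first with $e_\la$ and then with $E_\la$.

\begin{proposition}\label{P:Smooth}
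For every $x_0\in M$, in a neighborhood of $(x_0,x_0)$,
\[
f_\la(P)(x,y)-e_\la(z)=\cO\big(\la^{n-1}|z|+\la^{n-3/2}\big).
\]
\end{proposition}

\begin{proposition}\label{P:Rough}
If $\cL_{x_0,x_0}$, $\cL_{y_0,y_0}$ and $\cL_{x_0,y_0}$ are null, then $E_\la-f_\la(P)$ is negligible at $(x_0,y_0)$.
\end{proposition}

These imply Theorem \ref{T:Main}. Let $(x_0,y_0)\in Z$. If $x_0=y_0$, then $R$ is the sum of the two differences above, and both are negligible. If $x_0\ne y_0$, choose $\delta<d_g(x_0,y_0)$. By \eqref{E:cos} and finite propagation speed, $f_\la(P)$ vanishes near $(x_0,y_0)$. So $E_\la$ is negligible by Proposition \ref{P:Rough}, and $e_\la$ is negligible by \eqref{E:Bessel}.

\subsection{Proof of Proposition \ref{P:Smooth}}
We use the Hadamard parametrix in the following form; see \cite[Theorem 3.1.5]{Sog} or \cite[\S17.4]{Hor}. Let $D=-\frac1{2s}\frac d{ds}$. If $\delta$ is small, there are smooth functions $a_\nu(x,y)$ on $\{d_g\le\delta\}$, with $a_0=1+O(d_g^2)$, such that for each $k$ and all sufficiently large $N$,
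\begin{equation}\label{E:Hadamard}
\cos(tP)(x,y)-\sum_{\nu=0}^Na_\nu(x,y)\,[D^\nu\cos(t\,\cdot)](z)\ \in\ C^k\big(\{|t|\le\delta,\ d_g\le\delta\}\big).
\end{equation}
(The distribution $[D^\nu\cos(t\,\cdot)]$ is written $\partial_t(E_\nu-\check E_\nu)$ in these references, and $a_0^{-2}$ is the volume density in normal coordinates.)

Insert \eqref{E:Hadamard} into \eqref{E:cos}. Since $|\sin\la t|\le|\la t|^{1/2}$, we have $\|\hat f_\la\|_{L^1}\le C\la^{1/2}\le C\la^{n-3/2}$. So, up to an error that is $O(\la^{n-3/2})$ in $C^k$,
\[
f_\la(P)-e_\la=(a_0-1)\,e_\la+a_0\big([f_\la]-e_\la\big)+\sum_{\nu=1}^Na_\nu\,[D^\nu f_\la].
\]
As $k$ is arbitrary, it suffices to show that each of the three terms on the right is $\cO(\la^{n-2}(1+\la|z|))$.

\emph{First term.} Because $a_0-1$ vanishes to second order on the diagonal, it is $\cO(\la^{-2}(1+\la|z|)^2)$. Multiply this by \eqref{E:Bessel}.

\emph{Second term.} The $\mu$-derivative of $\partial_z^\gamma e'_\mu(z)=\mu^{n-1+|\gamma|}(\partial^\gamma B)(\mu z)$ is at most $C_\gamma\mu^{n-2+|\gamma|}(1+\mu|z|)$ in size. By the mean value theorem, for $\mu\ge0$ and $\la\geq1$,
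\begin{equation}\label{E:Lip}
|\partial_z^\gamma(e'_\mu-e'_\la)(z)|\le C_\gamma(1+|\mu-\la|)^{n+|\gamma|}\,\la^{n-2+|\gamma|}(1+\la|z|).
\end{equation}
On the other hand, \eqref{E:H} and the oddness of $H$ give
\[
e_\la-[f_\la]=\int_\R H(s)\,e'_{|\la+s|}\,ds=\int_\R H(s)\big(e'_{|\la+s|}-e'_\la\big)\,ds .
\]
The bound follows from \eqref{E:Lip} and the rapid decay of $H$.

\emph{Third term.} We claim that for $\nu\ge1$, $s\ge0$ and every $L$,
\[
|D^\nu f_\la(s)|\le C_{\nu,L}\,\la^{-1}(1+|s-\la|)^{-L}.
\]
For $s\ge1$ this follows from $f_\la'(s)=\rho(s+\la)-\rho(s-\la)$ and $s^{-1}\le\la^{-1}(1+|s-\la|)$. For $s\le1$, iterate the identity $Df(s)=-\frac12\int_0^1f''(\theta s)\,d\theta$, valid for even $f$, to get $|D^\nu f_\la(s)|\le\sup_{[0,1]}|f_\la^{(2\nu)}|=O(\la^{-\infty})$. This proves the claim. Integrating it against $s^{n-1+|\gamma|}\,ds$ gives $[D^\nu f_\la]=\cO(\la^{n-2})$. \qed

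\subsection{Proof of Proposition \ref{P:Rough}}
We begin with two bounds on spectral clusters that hold at every point. For $m\in\mathbb Z$, set $W_m=\{j:\ m\le\la_j-\la<m+1\}$.

\begin{lemma}\label{L:Cluster}
Let $x_0\in M$. For $x$ near $x_0$, $\la\ge1$, and all $m$ and $\alpha$,
\begin{equation}\label{E:Cluster1}
\sum_{j\in W_m}|\partial^\alpha\varphi_j(x)|^2\le C_\alpha\big(\la(1+|m|)\big)^{n-1+2|\alpha|}.
\end{equation}
If $x_\la\to x_0$, then for any finite collection of $c_q\in\mathbb C$ and $u_q\in\R^n$,
\begin{equation}\label{E:Cluster2}
\limsup_{\la\to\infty}\ \la^{1-n}\sum_{j\in W_m}\Big|\sum_qc_q\,\varphi_j\big(x_\la+\tfrac{u_q}\la\big)\Big|^2\le C\,\Big\|\sum_qc_q\,e^{i\ip{u_q}{\cdot}}\Big\|_{L^2(S^{n-1})}^2,
\end{equation}
with $C$ independent of $m$, $c_q$ and $u_q$.
\end{lemma}

\begin{proof}
Put $\mu=\la+m$. We may assume $\mu\ge1$, since the other windows involve only the finitely many $\la_j<2$. The function $f_{\mu+1}-f_\mu$ is non-negative. On $[\mu,\mu+1]$ it is at least $\min_{0\le s\le1}\int_{s-1}^s\rho$, which is positive because $\rho$ is analytic. We may therefore replace the sums over $W_m$, at the cost of a constant, by sums over all $j$ with the weights $(f_{\mu+1}-f_\mu)(\la_j)$.

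The new sums can be read off from the kernel $Q_\mu=(f_{\mu+1}-f_\mu)(P)$. By Proposition \ref{P:Smooth} and \eqref{E:Lip}, with $\mu$ in the role of $\la$,
\[
Q_\mu(x,y)=\mu^{n-1}B(\mu z)+\cO\big(\mu^{n-1}|z|+\mu^{n-3/2}\big).
\]
Applying $\partial_x^\alpha\partial_y^\alpha$ at $x=y$ gives \eqref{E:Cluster1}. By \eqref{E:z}, for fixed $m$, $u$ and $v$,
\[
\la^{1-n}Q_{\la+m}\big(x_\la+\tfrac u\la,\,x_\la+\tfrac v\la\big)\to B(u-v).
\]
This gives \eqref{E:Cluster2}, because $\sum_{q,q'}c_q\bar c_{q'}B(u_q-u_{q'})=(2\pi)^{-n}\|\sum_qc_qe^{i\ip{u_q}{\cdot}}\|^2_{L^2(S^{n-1})}$.
\end{proof}

Let $\chi$ be bounded and rapidly decreasing. Applying Cauchy--Schwarz and \eqref{E:Cluster1} in each window and summing over $m$, we find that near any $(x_0,y_0)$,
\begin{equation}\label{E:bigO}
\chi(P-\la)(x,y)=\cO(\la^{n-1}).
\end{equation}
The geometric hypothesis enters only through the following improvement of \eqref{E:bigO}.

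\begin{lemma}\label{L:Long}
Suppose that $\cL_{x_0,y_0}$ is null and that $\hat\chi\in C_c^\infty(\R\setminus\{0\})$. If $x_\la\to x_0$ and $y_\la\to y_0$, then $\la^{1-n}\chi(P-\la)(x_\la,y_\la)\to0$.
\end{lemma}

We prove Lemma \ref{L:Long} in \S\ref{S:Long} and deduce Proposition \ref{P:Rough} in \S\ref{S:End}.

\subsubsection{Proof of Lemma \ref{L:Long}}\label{S:Long}
By \eqref{E:bigO}, the functions
\[
F_\la(u)=\la^{1-n}\chi(P-\la)\big(x_\la+\tfrac u\la,\,y_\la\big)
\]
are uniformly bounded and uniformly Lipschitz on balls that exhaust $\R^n$. Along a subsequence they converge locally uniformly to a bounded function $F$. It is enough to prove that $F=0$.

\emph{Step 1: $\hat F$ is an $L^2$ density on the unit sphere.} By Cauchy--Schwarz, $|\sum_qc_qF_\la(u_q)|$ is at most
\[
\sum_m\ \sup_{[m,m+1]}|\chi|\ \Big(\la^{1-n}\sum_{j\in W_m}\Big|\sum_qc_q\varphi_j\big(x_\la+\tfrac{u_q}\la\big)\Big|^2\Big)^{1/2}\Big(\la^{1-n}\sum_{j\in W_m}\varphi_j(y_\la)^2\Big)^{1/2}.
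\]
By \eqref{E:Cluster1}, this series is dominated by a convergent one that is independent of $\la$. We may thus take the upper limit term by term, and \eqref{E:Cluster2} yields
\[
\Big|\sum_qc_qF(u_q)\Big|\le C_\chi\Big\|\sum_qc_q\,e^{i\ip{u_q}{\cdot}}\Big\|_{L^2(S^{n-1})}.
\]
So $e^{i\ip u\cdot}\mapsto F(u)$ extends to a bounded linear functional on $L^2(S^{n-1})$. By the Riesz representation theorem, there is $h\in L^2(S^{n-1})$ with
\[
F(u)=\int_{S^{n-1}}e^{i\ip u\omega}h(\omega)\,d\omega,\qquad\text{that is,}\qquad\hat F=(2\pi)^nh\,d\omega .
\]

\emph{Step 2: $\hat F$ vanishes near every unit vector $\omega$ with $\omega,-\omega\notin\cL_{x_0,y_0}$.} Let $U(t,x,y)$ be the kernel of $e^{itP}$. Its singularities travel along geodesics \cite[Theorem 1.1]{DG}: if $(t,x,y;\tau,\xi,\eta)$ lies in the wave front set of $U$, then $\xi\ne0$ and $y=\exp_x(\pm t\xi/|\xi|_g)$ for one of the two signs.

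Now $\exp_{x_0}(\pm t\omega)\ne y_0$ for every $t$ in the compact set $\supp\hat\chi$. By continuity, we can choose a closed cone $\Gamma\subset\R^n$ with $\omega$ in its interior, and cutoffs $\psi_1,\psi_2$ of small support that equal $1$ near $x_0,y_0$ respectively, so that
\[
V(t,x,y)=\hat\chi(t)\,\psi_1(x)\,\psi_2(y)\,U(t,x,y)
\]
has no wave front points with $\xi\in\Gamma$. Since $V$ has compact support, $\hat V(\tau,\xi,\eta)$ decreases rapidly on the closed cone $\{\xi\in\Gamma\}$ \cite[Proposition 8.1.3]{Hor}. For large $\la$ we have $\psi_2(y_\la)=1$, and so
\[
\psi_1(x)\,\chi(P-\la)(x,y_\la)=\frac1{2\pi}\int e^{-it\la}\,V(t,x,y_\la)\,dt .
\]
By Fourier inversion in $y$, the function $\tilde F_\la(u)=\psi_1(x_\la+u/\la)F_\la(u)$ therefore satisfies
\[
\big|\widehat{\tilde F_\la}(\xi)\big|\le\la\int_{\R^n}|\hat V(\la,\la\xi,\eta)|\,d\eta=O(\la^{-\infty})\qquad\text{uniformly for }\xi\in\Gamma .
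\]
The $\tilde F_\la$ converge to $F$ pointwise and boundedly, hence as tempered distributions. Thus $\hat F=0$ in the interior of $\Gamma$.

Since $\cL_{x_0,y_0}$ is null, Step 2 shows that $h=0$ almost everywhere on an open subset of $S^{n-1}$ of full measure. Hence $F=0$. \qed

\subsubsection{End of the proof}\label{S:End}
By \eqref{E:H}, we have $E_\la-f_\la(P)=H(P-\la)-H(P+\la)$. The last kernel is $O(\la^{-\infty})$ in every $C^k$ norm, because $H$ decreases rapidly while $\|\varphi_j\|_{C^k}$ and the eigenvalue count grow polynomially. In view of \eqref{E:bigO} and Lemma \ref{L:Deriv}, it remains to show that $\la^{1-n}H(P-\la)(x_\la,y_\la)\to0$. Introduce the positive measures on $\R$
\[
\sigma_\la^\pm=\la^{1-n}\sum_j\big(\varphi_j(x_\la)\pm\varphi_j(y_\la)\big)^2\,\delta_{\la_j-\la},
\]
where $\delta_s$ is the unit mass at $s$. Then
\begin{equation}\label{E:polar}
\la^{1-n}H(P-\la)(x_\la,y_\la)=\frac14\int H\,d\sigma_\la^+-\frac14\int H\,d\sigma_\la^- .
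\end{equation}

By \eqref{E:Cluster1}, $\sigma_\la^\pm([m,m+1))\le C(1+|m|)^{n-1}$. Along a subsequence, $\sigma_\la^\pm$ therefore converge vaguely to positive measures $\sigma^\pm$. The same bound controls the tails, so the portmanteau theorem gives
\begin{equation}\label{E:port}
\int\chi\,d\sigma_\la^\pm\to\int\chi\,d\sigma^\pm
\end{equation}
for every bounded, rapidly decreasing Borel function $\chi$ that is continuous $\sigma^\pm$-almost everywhere. By \eqref{E:Cluster2} with a single point, $\sigma^\pm((m,m+1))$ is bounded independently of $m$.

Let $\hat\chi\in C_c^\infty(\R\setminus\{0\})$. Expand the square in $\sigma^\pm_\la$ and apply Lemma \ref{L:Long} to the pairs $(x_\la,x_\la)$, $(y_\la,y_\la)$ and $(x_\la,y_\la)$. This gives $\int\chi\,d\sigma^\pm=0$. The Fourier transform of $\sigma^\pm$ is thus supported at the origin, so $\sigma^\pm$ has a polynomial density. Its mass on the intervals $(m,m+1)$ is bounded, so the polynomial is a constant $c^\pm$. In particular $\sigma^\pm$ has no atom at $0$, and \eqref{E:port} applies to $H$:
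\[
\int H\,d\sigma_\la^\pm\to c^\pm\int_\R H(s)\,ds=0 .
\]
By \eqref{E:polar}, this proves Proposition \ref{P:Rough}, and with it Theorem \ref{T:Main}. \qed

\section{Proof of Theorem \ref{T:Scaling}}

Work in normal coordinates at $x_0$. Since $r_\la/\la\to0$, it suffices to show that
\[
E_{(\la,\la+1]}(x,y)-\la^{n-1}B(\la(x-y))
\]
is negligible at $(x_0,x_0)$. By Theorem \ref{T:Main}, $E_{(\la,\la+1]}$ differs from $e_{\la+1}-e_\la$ by a negligible term. By \eqref{E:Lip}, the latter differs from $\la^{n-1}B(\la z)$ by a negligible term. We are left with
\[
\la^{n-1}\big(B(\la z)-B(\la(x-y))\big),
\]
which is $\cO(\la^{n-1})$. The function $B$ is continuous and, as $n\ge2$, vanishes at infinity. Hence $\sup_u|B(Au)-B(u)|\to0$ as $A\to\mathrm{Id}$. By \eqref{E:z} and Lemma \ref{L:Deriv}, the remaining term is negligible. \qed

\end{document}
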